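# Non-reconstructible one-ended graphs of optimal degree, end degree and growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a non-reconstructible one-ended graph with maximum degree 3, end degree 2 and linear growth. All three parameters are optimal. For every k ≥ 2 we also construct a planar k-connected one-ended example of maximum degree k+1, which is again optimal.

## 1. Introduction

The *cards* of a graph G are the graphs G−v. Graphs G and H are *hypomorphic* if some bijection φ: V(G)→V(H) satisfies G−v ≅ H−φ(v) for all v. *Edge-hypomorphic* is defined likewise. A graph is *reconstructible* if every graph hypomorphic to it is isomorphic to it. The *degree* of an end is the maximum number of disjoint rays in it. *Subcubic* means of maximum degree at most 3.

**Previous results.** Locally finite trees with at most countably many ends are reconstructible, by Bondy and Hemminger [2], Thomassen [11] (one end) and Andreae [1]. So are connected locally finite graphs with p ends, 2 ≤ p < ∞, by Nash-Williams [9].

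Bowler, Erde, Heinig, Lehner and Pitz [3] found two subcubic trees with continuum many ends that are hypomorphic and edge-hypomorphic, although neither embeds in the other. In [4] they constructed non-reconstructible connected graphs of maximum degree 5 with one end, and with countably many ends. To our knowledge these are the best examples known.

The graphs of [4] have leaves, and they contain the Cartesian product of a ray with an infinite tree having branch vertices. They are therefore non-planar, and they have an end of infinite degree, unbounded tree-width and at least quadratic growth.

**New results.**

**Theorem 1.** There are families of connected subcubic graphs that are pairwise hypomorphic, pairwise edge-hypomorphic and pairwise non-isomorphic, of each of the following kinds.

- **(a)** Two one-ended graphs of bounded tree-width whose end has degree 2, and in which every ball of radius r ≥ 1 has at most 600r vertices. Neither is isomorphic to a subgraph of the other.
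- **(b)** Two graphs of bounded tree-width with exactly ℵ₀ ends, all of degree at most 2.
- **(c)** Infinitely many one-ended graphs.

**Theorem 2.** For every k ≥ 2 there are two non-isomorphic hypomorphic graphs that are one-ended, planar, k-connected and of maximum degree k+1.

The third theorem extends Thomassen's theorem from trees to graphs.

**Theorem 3.** Every infinite connected locally finite graph without two disjoint rays is reconstructible.

**Optimality.** By Theorem 3, the end degree in (a) cannot be lowered. No infinite connected graph has sublinear growth.

A graph hypomorphic to a locally finite graph is itself locally finite, so it arises from one fixed card by adding a vertex of finite degree. Hence the family in (c) cannot be uncountable.

Finally, every infinite k-regular graph G is reconstructible. Indeed, if H is hypomorphic to G, then almost all vertices of H have degree k. Choose w such that w and all its neighbours have degree k. The card H−w has exactly k vertices of degree other than k, and these must be the neighbours of w. So H arises from this card just as G does. Thus the degree in Theorem 2 is optimal. So is the degree in Theorem 1, since the ray and the double ray are reconstructible.

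**Sources of ideas.** From [3, 4] we take the ideas of treating one vertex at a time and of marking stages by long bare paths. Our gadgets are variants of the parity gadget of Cai, Fürer and Immerman [5]. The use of a rotation is modelled on constructions of pseudo-similar vertices [6]. The proof of Theorem 3 adapts Kelly's counting lemma [8].

We will use the following observation, and its analogue for edges.

> **(H)** If G and H are countable and every card of either occurs infinitely often as a card of the other, then G and H are hypomorphic.

Indeed, every card then occurs exactly ℵ₀ times in each graph.

## 2. Pieces and gadgets

Fix a set I of *wires*, either {1} or {1,2,…}. Only part (c) needs more than one wire.

Consider a connected subcubic graph N with distinct *terminals* t_{i,0}, t_{i,1} (i∈I), all of degree 2. Call a vertex *plain* if it has degree 2 and is not a terminal. A *thread* is a nontrivial finite path whose inner vertices are plain and whose ends are not. We call N a *piece* if its threads have bounded length.

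For σ∈𝔽₂^I, let σN be N with the labels t_{i,0}, t_{i,1} exchanged whenever σ_i=1. Write X≡Y if some isomorphism X→Y preserves all terminal labels.

An isomorphism is *wire-preserving* if it maps each terminal pair to the pair of the same wire. Its *twist* σ∈𝔽₂^I records which pairs it reverses. Let Stab(N) be the group of twists of wire-preserving automorphisms of N. Call N *asymmetric* if Stab(N)=0.

### Gadgets

Take the 12-cycle with vertices c_j, p_j, q_j and edges q_jc_j, c_jp_j, p_jq_{j+1}, where j∈ℤ₄. For j=0,1 add a vertex a_j adjacent to p_j and p_{j+2}, and a vertex b_j adjacent to q_j and q_{j+2}. Complete this graph to a *gadget* with *outputs* z₀, z₁ in one of three ways.

- **Type W:** add z₀ adjacent to a₀, a₁, and z₁ adjacent to b₀, b₁.
- **Type S:** add z₀ adjacent to a₀, b₁, and z₁ adjacent to a₁, b₀.
- **Type R:** add the edge b₀b₁, and put z₀=a₀, z₁=a₁.

A *symmetry* of a gadget is an automorphism preserving {c₀,…,c₃} and {z₀,z₁}. It preserves the 12-cycle and is determined by its action on the c_j. Consider the following three automorphisms of the 12-cycle, with the indices of a and b taken modulo 2:

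- α: c_j↦c_{2−j}, which induces a_j↔b_j;
- β: c_j↦c_{1−j}, which induces a_j↔b_{1−j};
- ρ: c_j↦c_{j−1}, which induces a₀↔a₁ and b₀↔b₁.

They act on the outputs as follows.

| | α | β | ρ |
|---|---|---|---|
| W | swaps | swaps | fixes |
| S | swaps | fixes | swaps |
| R | not a symmetry | not a symmetry | swaps |

### Composition

Let X and Y be pieces. Choose a gadget type for each wire, and an integer L≥2 exceeding all thread lengths in X and Y. Take disjoint copies of X, Y and the gadgets.

In gadget i, join c₀, c₂ to the terminals t_{i,0}, t_{i,1} of X respectively. Join c₁, c₃ to the terminals t_{i,0}, t_{i,1} of Y respectively. Replace every gadget edge and every joining edge by a path of length L. The union of these paths for wire i is its *connector*. It consists of 28 paths for types W and S, and of 25 paths for type R.

With the outputs as terminals, the result is a piece C(X,Y). Its threads are those of X, those of Y, and the new paths. We use two cases:

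- ⟨X,Y⟩_i has type R on wire i and type S elsewhere.
- [X,Y]_π, for π∈𝔽₂^I, has type W where π_i=1 and type S elsewhere.

**Lemma 4.** Let f: C(X,Y)→C(X′,Y) be a wire-preserving isomorphism with twist σ, where both sides use the same types and the same L. Then f induces a symmetry of each gadget, and maps X, Y onto X′, Y in some order, preserving wires. If f(X)=X′ and Y is asymmetric, then f|X has twist σ, and σ_i=0 for every wire i of type R.

*Proof.* The new paths are exactly the threads of length L, so f preserves each connector. The terminals of X and Y are the leaves of the connectors, and the c_j are the branch vertices nearest to these leaves. Since X, X′ and Y are connected, the first assertion follows.

Under the further hypotheses f fixes the terminals of Y, so it fixes c₁ and c₃ in every gadget. It therefore acts on each gadget as the identity or as α. The latter is impossible for type R. For the other types it swaps both c₀, c₂ and the outputs. ∎

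**Lemma 5.**

1. [σX,Y]_π ≡ σ[X,Y]_π, by an isomorphism that is the identity on X and Y.
2. [K,K]_π ≡ π[K,K]_π.
3. ⟨σN,N⟩_i ≡ σ⟨N,N⟩_i. If σ_i=1, the isomorphism can be chosen to exchange the two copies of N.
4. If N is asymmetric, so is ⟨N,N⟩_i.

*Proof.* (1) Apply α on the wires in the support of σ, and the identity elsewhere.

(2) Exchange the two copies of K and apply β on all wires.

(3) If σ_i=0, argue as in (1). This works for arbitrary pieces in the two positions. So it suffices to treat the case where σ is the i-th unit vector.

Write x₀, x₁ and y₀, y₁ for the original i-th terminals of the two copies of N. In gadget i, the vertices c₀,c₁,c₂,c₃ are joined to x₁,y₀,x₀,y₁ in ⟨σN,N⟩_i, and to x₀,y₀,x₁,y₁ in ⟨N,N⟩_i. Exchange the copies, apply ρ on wire i, and apply β on all other wires. This is an isomorphism with twist σ.

(4) By Lemma 4, a wire-preserving automorphism that preserves both copies has twist 0. One that exchanges the copies preserves their terminal labels, because N is asymmetric. It would then act on gadget i as β, which is impossible. ∎

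### Deleting a vertex or an edge

Call a vertex or edge x of a piece N *deep* if all terminals lie in one component N_x of N−x and still have degree 2 there.

Let P be the finite set of vertices of N_x whose degree has dropped. Every thread of N_x that is not a thread of N meets P. There are only finitely many such threads, so N_x is a piece.

**Lemma 6.** Let x be deep in N. There is no wire-preserving isomorphism N→N_x. If N is asymmetric, then Stab(N_x) is finite.

*Proof.* Such an isomorphism would embed each ball of N around {t_{1,0},t_{1,1}} into itself. These balls are finite, so it would be onto the vertices and edges of N. But x is not in its image.

The wire-preserving automorphisms of N_x preserve distance from the same pair, so they have finite orbits. Those fixing P pointwise therefore form a subgroup of finite index. They extend by the identity to automorphisms of N, so they have twist 0 if N is asymmetric. ∎

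An *operation* is a map X↦C(X,Y) of the form ⟨·,Y⟩_i or [·,Y]_π, with Y and L fixed. It is *good for N* if Y and C(N,Y) are asymmetric and

C(σN,Y) ≡ σC(N,Y) for all σ.

It is then also good for every piece N′ with N′≡τN for some τ. A sequence of operations is good for N if each is good for the piece to which it is applied.

**Proposition 7.** Let N be asymmetric, let x be a vertex or edge of N, and let π∈𝔽₂^I have π_i=1. There are a finite sequence 𝒞 of operations, good for N, and a vertex or edge y (respectively) of 𝒞(πN) outside πN, such that

𝒞(N)−x ≡ 𝒞(πN)−y.

One of the operations has type R on wire i. Each successive length L may be chosen as large as we please.

*Proof.* To *double* an asymmetric piece M on wire j is to apply ⟨·,M⟩_j to it. This operation is good for M by Lemma 5(3) and (4).

Double N once. Now x is deep, because the new terminals are connected through the second copy of N.

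Suppose x is deep in the current piece M. Double on a wire j, with L also exceeding the thread lengths of M_x. Then x is deep in M′=⟨M,M⟩_j, and M′_x=⟨M_x,M⟩_j. By Lemma 6, no wire-preserving automorphism of M′_x exchanges M_x and M. Lemma 4 therefore gives

Stab(M′_x) ⊆ {σ∈Stab(M_x) : σ_j=0}.

Since Stab(M_x) is finite, finitely many doublings lead to a piece M with M_x asymmetric.

Double once more, on wire i, and put M′=⟨M,M⟩_i and K=M′_x. The piece K is still asymmetric. Finish with the operation [·,K]_π. By Lemmas 4 and 6, the piece [M′,K]_π is asymmetric, so this operation is good by Lemma 5(1). This defines 𝒞.

Let D be the union of the components of M′−x other than K. By Lemma 5(2),

𝒞(N)−x = [K,K]_π ⊔ D ≡ (π[K,K]_π) ⊔ D = π𝒞(N)−x.

The operations before the last doubling turn πN into a piece ≡πM. By Lemma 5(3) and (1), there is therefore a label-preserving isomorphism θ: 𝒞(πN)→π𝒞(N) that exchanges the two positions of the last doubling. So y=θ⁻¹(x) lies in the second position, hence outside πN, and is as required. ∎

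## 3. Proof of Theorem 1

Choose I and an initial piece N₀, with terminals t_{i,0}=r_{2i−1} and t_{i,1}=r_{2i}, as follows.

- (a) I={1}, and N₀ is the path r₀r₁r₂r₃r₄.
- (b) I={1}, and N₀ is the ray r₀r₁r₂….
- (c) I={1,2,…}, and N₀ is the same ray.

In each case N₀ is asymmetric. Let Π≤𝔽₂^I be the countable group of vectors of finite support.

We choose operations C₀,C₁,… with lengths L₀<L₁<…, and for σ∈Π we put

N₀^σ=σN₀,  N_{m+1}^σ=C_m(N_m^σ),  G^σ=⋃_m N_m^σ.

Each C_m will be good for N_m^0. By induction, all N_m^σ are then asymmetric and N_m^σ≡σN_m^0. In case (a) we also take L_m>|N_m^0|.

A *task* is a triple (σ,τ,x), where σ≠τ lie in Π and x is a vertex or edge of some N_n^σ. To perform it at a stage m≥n, append the operations that Proposition 7 gives for N_m^σ, x and π=σ+τ. Only countably many tasks appear at each stage, so we can arrange to perform every task infinitely often. In particular, every wire has type R at infinitely many steps.

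We show that (G^σ)_{σ∈Π} is the required family.

### Hypomorphism

Suppose (σ,τ,x) is performed at stage m. Since N_m^τ≡πN_m^σ, we get N_{m′}^σ−x ≡ N_{m′}^τ−y for some m′>m and some y outside N_m^τ. This isomorphism preserves terminal labels. So it extends, by the identity on everything added later, to an isomorphism G^σ−x ≅ G^τ−y.

As m can be arbitrarily large, there are infinitely many such y. Now (H) applies, for vertices and for edges.

### Non-isomorphism

We regard G^σ as having no terminals. All former terminals have degree 3 in it. The threads of G^σ with an edge in N_n^σ are the threads of N_n^σ, and they are shorter than L_n. Every edge leaving N_n^σ lies on a thread of length L_n. So N_n^σ is a component of the graph obtained from G^σ by deleting the edges of all threads of length at least L_n.

Let f: G^σ→G^τ be an isomorphism, and choose m with f(r₁)∈N_m^τ. Then f(N_n^σ)=N_n^τ for all n≥m. Hence f permutes the connectors of each step n≥m.

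Connectors of consecutive steps meet exactly when they belong to the same wire. So the induced permutation of I does not depend on n. Each wire is the only wire of type R at some step n≥m, and type R has fewer edges than type S. Thus the permutation is trivial.

By Lemma 4, the twist κ of f|N_n^σ does not depend on n≥m, and κ_i=0 whenever wire i has type R at such a step. Hence κ=0. This gives N_m^σ≡N_m^τ≡(σ+τ)N_m^σ, so σ=τ by asymmetry.

### Ends

From now on write G=G^σ and N_m=N_m^σ. Every finite vertex set lies in some N_m, and G−N_m is connected. Hence G has exactly one end whose rays eventually leave every N_m.

If I={1}, only two edges leave N_m, so this end has degree at most 2. In case (a) it is the only end, and its degree is exactly 2 by Theorem 3.

In case (b), induction shows that each N_m is a finite graph with finitely many pendant rays. Every doubling adds new ones. So G has exactly ℵ₀ further ends, all of degree 1.

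In case (c), each N_m is one-ended by induction: N_{m+1} consists of two one-ended graphs joined by infinitely many disjoint finite connectors. For finite S⊆V(N_m), the infinite component of N_m−S contains a terminal, so it is joined to G−N_m. Thus G−S has a cofinite component, and G is one-ended.

### Tree-width in (a) and (b)

The second piece used in step m is a subgraph of a copy of N_m, with the same terminal pair.

Suppose N_m has a tree-decomposition of width at most 21 in which some bag contains both terminals, as N₀ does. Then so does the second piece. Join these two bags to a new bag containing their four terminals and the at most 18 gadget vertices. Cover the subdivided edges by further bags of size at most 3.

This extends the decomposition to one of the same kind for N_{m+1}. In the limit, G has tree-width at most 21.

### Growth in (a)

We have |N_{m+1}| ≤ 2|N_m|+28L_m ≤ 30L_m.

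A ball of radius r≥1 meets a thread in at most 7r vertices. Indeed, each such vertex is within distance r, along the thread, of an end of the thread or of the centre of the ball.

We prove the bound 600r for every N_m by induction. This suffices, since each ball of G is a ball of some N_m. The bound is clear for N₀ and N₁.

For m≥1, enlarge N_{m+1} so that both of its constituent pieces are full copies of N_m. Let B be a ball of radius r in the enlarged graph.

- If r≥L_{m−1}, then |B| ≤ 2|N_m|+28·7r ≤ 256r.
- If B lies in one copy of N_m, it is a ball of that copy, and induction applies.
- Otherwise, each vertex of B in a copy of N_m is within distance 2r<2L_{m−1}, inside that copy, of one of its terminals. These terminals have distance at least 3L_{m−1} from the two pieces from which N_m was built. So B lies in three connectors, and |B| ≤ 3·28·7r < 600r.

### No embeddings in (a)

Let f embed G^σ in G^τ as a subgraph, and choose m with f(r₁)∈N_m^τ. Let n≥m.

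Vertices of degree 3 outside N_n^τ have distance at least L_n>|N_n^σ| from N_n^τ. So f maps the vertices of N_n^σ that have degree 3 in G^σ to the vertices of N_n^τ that have degree 3 in G^τ. These two sets have the same size. As n is arbitrary, f is a bijection between the vertices of degree 3 in the two graphs. It therefore maps each thread joining two such vertices onto a thread.

In particular, the two threads of length L_n leaving N_n^σ are mapped onto the two leaving N_n^τ. Since N_n^σ is connected, it follows that f(N_n^σ)⊆N_n^τ. These finite graphs have equally many vertices and equally many edges. So f is an isomorphism, and σ=τ. ∎

## 4. Proof of Theorem 2

We use Imrich's extension of Whitney's theorem [7] (see also [10]): *any two plane embeddings of a locally finite 3-connected graph give the same cyclic orders of edges at the vertices, up to reversing all of them.* The same then holds for subdivisions of such graphs.

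### A tree

Draw the k-regular tree T in the plane without accumulation points. Its faces are bounded by double rays. Colour its edges with ℤ_k so that the colours 0,…,k−1 appear clockwise at each vertex. *Assign* each vertex to the face that lies clockwise from its edge of colour 0 to its edge of colour 1.

Every k-th vertex on the boundary of a face ψ is assigned to ψ. List these vertices in order, with ψ on the left, as …,v_{−2},v_{−1},v₁,v₂,…, and put v_n*=v_{−n}. For k=2, identify T with ℤ, and choose the two lists so that n*=2−n for even n and n*=8−n for odd n.

Let u₀u₁… be a ray in the boundary of a face ψ₀, starting sufficiently far out. Then:

> **(T)** The pairs {u_j,u_j*} are distinct, and u_ju_{j+1} is the only edge of T between {u_j,u_j*} and {u_{j+1},u_{j+1}*}.

For k=2 this follows from the formulas.

For k≥3, the path from v to v* has length at least 3 and lies on the boundary of the face to which v is assigned. Distinct faces share at most one edge. So no u_j* lies on the ray, and v* is never adjacent to a neighbour of v. If uv and u\*v\* were both edges, the u–u\* path and the v–v\* path would share at least two edges. This is impossible, because adjacent vertices are assigned to different faces. This proves (T).

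### A family of plane graphs

Let Δ be the free product of groups ⟨d_ψ⟩ of order 3, one for each face ψ of T. Let X=Δ×T be the disjoint union of copies gT of T, for g∈Δ.

For each coset g⟨d_ψ⟩, take a closed triangle with its three corners removed. Glue its sides, in cyclic order and respecting orientation, to the copies of the boundary of ψ in gT, gd_ψT and gd_ψ²T.

The result is a non-compact surface without boundary. Since Δ is a free product, the trees and triangles are glued along lines in the pattern of a tree. So the surface is simply connected, and hence is a plane.

Across each corner of each triangle draw a *ladder*, consisting of the disjoint *rungs*

(g,v_n)(gd_ψ,v_{−n}),  n≥1,

where the v_n are the vertices assigned to ψ. The set M of all rungs is a perfect matching of V(X). The group Δ acts on X by left multiplication, and it acts freely on M. The rungs at (g,u) and (g′,u′) lie in the same Δ-orbit exactly when u′∈{u,u*}.

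For A⊆M let G_A=X∪A. Call A *rich* if it contains infinitely many rungs of each ladder.

**Lemma 8.** If A is rich, then G_A is planar, one-ended, k-connected and of maximum degree k+1. It is a subdivision of a 3-connected graph.

*Proof.* Planarity and the degree are clear. By richness, every face of G_A is a disc bounded by a finite cycle, and each compact set meets only finitely many faces.

Given a finite vertex set S, take a closed disc containing all faces incident with S. The complement of the disc is connected. So the boundaries of the faces meeting the complement form a connected cofinite subgraph that avoids S. Thus G_A−S has exactly one infinite component.

If |S|<k, every vertex outside S starts a ray in its own copy of T that avoids S. Hence G_A−S is connected. So G_A is k-connected and one-ended.

For k=2, suppress the vertices of degree 2. This leaves disjoint double rays, together with a perfect matching whose edges join distinct double rays. Delete two vertices. Any remaining vertex either still lies on a tail of its own double ray, or is matched to an intact double ray. So it lies in the unique infinite component, and the suppressed graph is 3-connected. ∎

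Consequently, if A and B are rich, every isomorphism G_A→G_B preserves all cyclic orders or reverses them all. We call this its *sign*.

### Making the cards agree

The group Δ contains ℤ₃∗ℤ₃, so it contains a free subgroup F of countably infinite rank. Index a basis of F as s_{e,n}, t_{e,n}, where e∈M and n∈ℕ. Write + for symmetric difference, fix e₀∈M, and consider the equations

s_{e,n}(A+e)=A+e₀,  t_{e,n}(A+e₀+e)=A  (e∈M, n∈ℕ).  (1)

For each basis element t there is exactly one equation. It has the form tA=A+D_t, where D_t is a fixed finite set of even size.

Since F acts freely on M, the Schreier graph of this action with respect to the basis is a forest. The equations prescribe the difference of the indicator function of A across each edge of this forest. So we may choose A freely at one rung in each F-orbit, and each such choice extends to a unique solution.

Thus the solutions form a Cantor space. If A is a solution and O is an F-orbit, then A+O is a solution. The rungs of a ladder lie in distinct orbits, so the rich solutions are comeagre.

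For a solution A, the elements γ for which γA+A is finite and of even size form a subgroup. It contains the basis, so

γA+A is finite and of even size for every γ∈F.  (2)

If A is a solution and e is the rung at a vertex v, then

G_A−v = G_{A+e}−v ≅ G_{A+e₀}−s_{e,n}v.

The vertices s_{e,n}v are distinct for distinct n. The elements t_{e,n} give the same conclusion in the other direction. By (H), the graphs G_A and G_{A+e₀} are hypomorphic.

### Some rich solution gives non-isomorphic graphs

Suppose not. The *seed* of an isomorphism f: G_A→G_{A+e₀} consists of f(1,u₀), f(1,u₁) and the sign of f. There are countably many seeds. By Baire's theorem, for some seed the set E of rich solutions admitting an isomorphism with that seed is dense in a nonempty open set U. We may assume that U is defined by prescribing A on a finite set 𝒪 of F-orbits.

Take A∈E∩U and an isomorphism f with this seed. Put x_j=(1,u_j) and w_j=f(x_j). Write O(v) for the F-orbit of the rung at v. By (T), the orbits O(x_j) are distinct.

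*Claim: O(w_j)=O(x_j) for all large j.*

Suppose O=O(x_j) is not in 𝒪. Let i≤j be least such that O(x_i)=O or O(w_i)=O. If both equalities hold, then i=j and we are done.

Suppose exactly one holds. Since A+O∈U, some A′∈E agrees with A+O on the rungs at x₀,…,x_i and w₀,…,w_i. Let f′ be an isomorphism for A′ with the same seed. For l<i, the edges at x_l and at w_l are unchanged. The seed and the cyclic orders therefore force, inductively, f′(x_l)=w_l for all l≤i. But exactly one of x_i and w_i has changed its degree, a contradiction. This proves the claim.

For large j, the T-coordinate of w_j is thus u_j or u_j*. The edge w_jw_{j+1} is not a rung, because O(w_j)≠O(w_{j+1}). By (T), the T-coordinate of w_j is therefore u_j, and these w_j all lie in one copy γT. By the claim, γ∈F.

So h=γ⁻¹f fixes x_j for all large j. By (2), h is an isomorphism G_A→G_{A+D}, where D is a finite set of **odd** size.

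Delete the ends of the rungs in D from G_A, and let C be the cofinite component of what remains. At vertices of C, the two graphs have the same edges and the same cyclic orders.

Infinitely many x_j have degree at least 3 and have u_j not assigned to ψ₀; for k=2 this uses richness. At such a vertex the two edges of the ray are consecutive in the cyclic order. For large j the vertex lies in C and h fixes both edges. So h preserves the cyclic orders.

It follows that if h fixes a vertex of C and one edge at it, then h fixes all edges at it. Hence h fixes C pointwise, and so permutes the finite set Z of remaining vertices. Then G_A[Z] and G_{A+D}[Z] have equally many edges. But these numbers differ in parity, since |D| is odd. This contradiction proves Theorem 2. ∎

## 5. Proof of Theorem 3

Let G be as in the theorem. A *limb* of a graph is a finite connected vertex set with exactly one neighbour outside it.

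> **(L1)** In an infinite connected graph, two limbs that meet are nested.

Otherwise each contains the outside neighbour of the other, and their union is a finite component.

> **(L2)** Every finite set S⊆V(G) lies in a limb.

We may assume that S is nonempty and connected. By Menger's theorem and König's lemma, a single vertex c meets all rays starting in S or at a neighbour of S. Some such ray avoids S, so c∉S. The component of G−c containing S has no ray, so it is finite and is a limb.

Let φ be a hypomorphism from G to H. Then H is locally finite. Using one common card, we may assume that G and H have the same vertex set V and differ in only finitely many edges.

For finite graphs F and Z, let s(F,Z) be the number of subgraphs of Z isomorphic to F. For connected F, the number

δ_F = s(F,G[U]) − s(F,H[U])

is the same for all finite U⊆V containing a certain finite set. That set can be chosen to depend only on a bound for the diameter of F.

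**Step 1: for each v, we have G[D]−v ≅ H[D]−φ(v) for every limb D of G containing a suitable finite set.**

Extend an isomorphism G−v→H−φ(v) to a permutation g of V by setting g(v)=φ(v). The image graph gG differs from G in finitely many edges. Let S be a finite set, connected in G, that contains v and the ends of these edges.

Let D be a limb of G containing S∪g⁻¹S. Then gD is a limb of gG containing S, so it is also a limb of G. By (L1), gD=D. Thus g restricts to the required isomorphism.

**Step 2: δ_F=0 for every finite connected F.**

Let a(v) and b(v) be the numbers of copies of F through v in G and in H respectively. These functions agree outside a finite set. By Step 1, a(v)=b(φ(v))+δ_F for every v. Suppose δ_F>0; the other case is symmetric.

If a takes some value infinitely often, let n be the least such value. Then b, and hence a, takes the value n−δ_F infinitely often, a contradiction.

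Otherwise the sets {a≤n} are finite, and they equal {b≤n} for large n. Hence

|{a≤n+δ_F}| = |{b≤n}| = |{a≤n}|

for all large n. This forces V to be finite, again a contradiction.

**Step 3: counting closed embeddings.**

Let S be any finite set containing the ends of the edges in which G and H differ. Let T be a finite connected graph, and let P⊆V(T) meet every edge of T. For an embedding j of T as a subgraph of a graph Z, let B(j) be the set of edges of Z that meet j(P) and are not in j(T). Call j *closed* if B(j)=∅.

For finite Z, the number of closed embeddings is

Σ_j Σ_{B⊆B(j)} (−1)^{|B|} = Σ_F w(F)·s(F,Z),

where we have grouped the terms by the subgraph j(T)∪B. The coefficients w(F) do not depend on Z, and only connected graphs F of diameter at most |T|+1 occur.

By Step 2, for large U the graphs G[U] and H[U] admit equally many closed embeddings. Those with j(P)∩S=∅ are the same in both. For large U, the others are exactly the closed embeddings into G, respectively H, with j(P)∩S≠∅. Therefore:

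> **(L3)** G admits a closed embedding with j(P)∩S≠∅ if and only if H does.

**Step 4: G≅H.**

If D⊇S is a limb of G, then H−D=G−D is connected. So H has a cofinite component. Any other component T of H is finite, and it meets S, since otherwise it would be a component of G. Then (L3) with P=V(T) would give a finite component of G. Hence H is connected.

Enlarge S so that it is nonempty and connected in H. Take a limb D⊇S of G, with outside neighbour c. Then D is also a limb of H.

Apply (L3) with T=G[D∪{c}] and P=D. We obtain a closed embedding j of T into H such that j(D) meets D. The set j(D) is a limb of H with outside neighbour j(c), and it has the same size as D. By (L1), j(D)=D, and so j(c)=c. Extending j by the identity gives an isomorphism G→H. ∎
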